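\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\VN}{V\~u Ng\d{o}c}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Int}{Int}

\title{A short construction of semitoric integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pelayo and \VN\ proved that every admissible list of five ingredients is the list of invariants of a simple semitoric integrable system on a symplectic $4$-manifold. We give a short, self-contained proof of this theorem, in both the compact and the non-compact case. The ingredients are used to write down one function on the plane, by a single integral. This function determines a lattice in $T^*\R^2$. The system is the quotient of $T^*\R^2$ by that lattice, with one point added for each focus-focus singularity, and cut along the boundary of the polygon. Its momentum map is the cotangent projection.
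\end{abstract}

\section{Introduction}

By the theorems of Atiyah \cite{atiyah}, Guillemin--Sternberg \cite{gs} and Delzant \cite{delzant}, a compact symplectic toric manifold is encoded by a convex polytope, and can be rebuilt from it by a short explicit recipe. Pelayo and \VN\ \cite{pv09,pv11} extended this correspondence to semitoric systems in dimension four. There the reconstruction is considerably longer, and the purpose of this paper is to shorten it.

Let $(M,\omega)$ be a connected symplectic $4$-manifold, not necessarily compact, and define Hamiltonian vector fields by $\omega(\mathcal X_g,\cdot)=-\dd g$. An \emph{integrable system} is a smooth map $F=(J,H)\colon M\to\R^2$ whose components Poisson commute and are independent almost everywhere. It is \emph{semitoric} if $J$ is proper, $J$ generates an effective action of $\R/2\pi\Z$, and all singularities of $F$ are non-degenerate without hyperbolic blocks. Up to a local diffeomorphism of $\R^2$, the singularities allowed are the following, in coordinates with $\omega=\dd\xi_1\wedge\dd x_1+\dd\xi_2\wedge\dd x_2$:
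\begin{itemize}
\item[(1)] \emph{transversally elliptic}: $\big((x_1^2+\xi_1^2)/2,\ \xi_2\big)$;
\item[(2)] \emph{elliptic-elliptic}: $\big((x_1^2+\xi_1^2)/2,\ (x_2^2+\xi_2^2)/2\big)$;
\item[(3)] \emph{focus-focus}: $(x_1\xi_1+x_2\xi_2,\ x_1\xi_2-x_2\xi_1)$.
\end{itemize}
The system is \emph{simple} if no level set of $J$ contains two focus-focus points.\footnote{This is the usual reading of the genericity assumption of \cite{pv11}; see \cite{ppt}. Other fixed points must be allowed on such a level, since a hidden Delzant corner (Section \ref{delzant:sec}) produces one.}

A simple semitoric system has five invariants: the number of focus-focus points, a Taylor series at each of them, a polygon, heights, and twisting indices. They determine the system \cite{pv09}. The main theorem of \cite{pv11}, restated below as Theorem \ref{main:thm}, says that every admissible list of such data occurs.

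The proof in \cite{pv11} covers the polygon by small sets, places a local model over each, and assembles the models through transition maps and a general glueing theorem. The focus-focus models are imported from \cite{vn03}. The resulting map onto the polygon is not smooth, and a last stage repairs it. Palmer, Pelayo and Tang \cite{ppt} adapt this proof to non-simple systems. Tang \cite{tang} treats compact almost-toric systems by starting from a fibration supplied by \cite{ls} and replacing its focus-focus neighborhoods as in \cite{ppt}. Mura \cite{mura}, who gives a family of explicit examples, points out that the general constructions still go through glueing local models.

We work in the opposite order. We decide at the outset that the focus-focus values will lie on the horizontal axis, and that the coordinates of the plane will already be normal form coordinates near them. The ingredients then dictate the second action variable $A$ near these values. Globally we only need $\partial A/\partial y>0$. This is a convex condition, so we extend $\partial A/\partial y$ by a partition of unity and integrate. Everything else is determined by $A$ and the polygon. There is no cocycle condition to check, no focus-focus model to import, and nothing to smooth at the end. Results on integrable systems are quoted only to define the invariants.

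The tools have earlier sources. The quotient of a cotangent bundle by a period lattice goes back to Duistermaat \cite{duistermaat}. Completing such a quotient by focus-focus fibers is familiar from the work of Zung \cite{zung}, Symington \cite{symington} and Casta\~no-Bernard--Matessi \cite{cbm}. Our chart \eqref{psi:eq} is the model of \VN\ \cite[Section 6]{vn03}, written in cotangent coordinates. Lemma \ref{cut:lem} is Symington's boundary reduction \cite{symington}, a form of Lerman's symplectic cutting \cite{lerman}; see also \cite{kl,fm}. That the twisting index is a linear term in the expansion of an action variable is explained in \cite{ppt,ahp}. What we add is the construction of the action function before the manifold (Claim \ref{action:claim}), and the short complete proof to which it leads.

Section \ref{review:sec} recalls the invariants. Section \ref{quotient:sec} contains two elementary lemmas on quotients of $T^*\R^2$. The theorem is stated in Section \ref{statement:sec} and proved in Section \ref{proof:sec}.

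\section{Review of the invariants of semitoric systems}\label{review:sec}

This section fixes definitions, with the conventions of \cite[Section 2]{pv11}. That the invariants are well defined is shown in \cite{vn03,vn07,pv09}.

Let $(M,\omega,F)$ be a simple semitoric system, and write $(x,y)$ for the coordinates of $\R^2$. The first invariant is the number $m_f$ of focus-focus points. Call their images $b_1,\dots,b_{m_f}$, with abscissae $\lambda_1<\dots<\lambda_{m_f}$. At a regular value $b$, the \emph{period lattice} $\Lambda_b$ consists of the covectors $p_x\,\dd x+p_y\,\dd y$ for which the time-one flow of $p_x\mathcal X_J+p_y\mathcal X_H$ is the identity on $F^{-1}(b)$. An \emph{action chart} is a chart $I=(I_1,I_2)$ of the plane such that $(2\pi\,\dd I_1,\,2\pi\,\dd I_2)$ is a basis of $\Lambda_b$ at each point $b$ of its domain.

\subsection{Taylor series invariant}\label{taylor:sec}

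With $u=x_1-\ii x_2$ and $v=\xi_1+\ii\xi_2$, the focus-focus model (3) is the map $uv$, and the symplectic form is $\re(\dd v\wedge\dd u)$. By Eliasson's theorem \cite{eliasson,vw} there are such coordinates around the $j$-th focus-focus point, and a coordinate $z=z_1+\ii z_2$ centered at $b_j$, with
\begin{equation}\label{eliasson:eq}
z\circ F=uv,\qquad z_2=x-\lambda_j,\qquad \partial z_1/\partial y>0.
\end{equation}
Near $b_j$ the period lattice has a basis $(2\pi\,\dd z_2,\,\tau)$, where $\tau=\tau_1\,\dd z_1+\tau_2\,\dd z_2$ and $\tau_1>0$. The form $\tau$ is unique modulo $2\pi\,\dd z_2$, and
\begin{equation}\label{tau:eq}
\tau=\dd S_j-\re(\log z\;\dd z)
\end{equation}
for a smooth function $S_j$, normalized by $S_j(0)=0$ and $\partial S_j/\partial z_2(0)\in[0,2\pi)$. The \emph{Taylor series invariant} $(S_j)^\infty\in\R[[X,Y]]$ is the expansion of $S_j$ at $0$ in the variables $(X,Y)=(z_1,z_2)$.

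\subsection{Polygon and volume invariants}\label{polygon:sec}

Let $L_j$ be the closed vertical half-line going upwards from $b_j$, called a \emph{cut}. There is a homeomorphism $f=(x,A)$, increasing in $y$, from $F(M)$ onto a rational convex polygon $\Delta$, which is a diffeomorphism off the cuts and an action chart on the regular values off the cuts. It is unique up to vertical translations and powers of
\[
T=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
With $\ell_j=\{x=\lambda_j\}$, this gives a \emph{weighted polygon} $(\Delta,(\ell_j),(+1,\dots,+1))$, in which the signs record that the cuts point upwards. The \emph{polygon invariant} is its orbit under the group that changes the choice of $f$ and reverses cuts. The \emph{volume invariant} is the tuple of heights
\begin{equation}\label{height:eq}
h_j=A(b_j)-\min\{y\mid(\lambda_j,y)\in\Delta\}.
\end{equation}

\subsection{Twisting-index invariant}\label{twist:sec}

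Near $b_j$ the cut $L_j$ is the non-negative real $z$-axis. The \emph{privileged momentum map} is $(J,P_j\circ F)$, where
\begin{equation}\label{P:eq}
2\pi P_j=S_j(z)-\re(z\log z-z),\qquad 0\le\arg z<2\pi.
\end{equation}
Thus $P_j$ is the primitive of $\tau/2\pi$, for this branch, that tends to $0$ at $b_j$. The \emph{twisting index} $k_j\in\Z$ is defined by
\begin{equation}\label{twist:eq}
\dd A=\dd P_j+k_j\,\dd x\qquad\text{near $b_j$, off the cut}.
\end{equation}
The \emph{twisting-index invariant} is the orbit of the weighted polygon labelled by $(k_j)$.

Every orbit contains a representative with all signs $+1$, and is determined by it. We only use such representatives. In particular, the rule for transforming the $k_j$ when a cut is reversed, which was corrected in \cite{ahp}, plays no role below.

\section{The cotangent quotient construction}\label{quotient:sec}

Give $T^*\R^2$ the form $\omega=\dd x\wedge\dd p_x+\dd y\wedge\dd p_y$, which is minus the differential of the tautological $1$-form. Fiberwise translation by a closed $1$-form preserves $\omega$. The Hamiltonian flow of a function $g(x,y)$ is $p\mapsto p+t\,\dd g$.

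\subsection{Period bundles}

\begin{definition}
A \emph{period bundle} is a closed subset $\Lambda\subset T^*\R^2$ that meets each fiber in a subgroup $\Lambda_b$, and that coincides near each of its points with the graph of a closed $1$-form.
\end{definition}

The rank of $\Lambda_b$ is allowed to vary with $b$.

\begin{lemma}\label{quotient:lem}
The fiberwise quotient $Q=T^*\R^2/\Lambda$ by a period bundle is a symplectic manifold. The projection $F\colon Q\to\R^2$ is a submersion with Poisson commuting components, and its period lattice at $b$ is $\Lambda_b$.
\end{lemma}

\begin{proof}
A local section of $\Lambda$ passes through each element of $\Lambda$, so the quotient map is open. It is locally injective, because near the zero section $\Lambda$ is just the zero section. Its local inverses differ locally by translations by closed $1$-forms, so they form a symplectic atlas. Since the quotient map is open and the equivalence relation is closed, $Q$ is second countable and Hausdorff. The remaining assertions follow from the formula for the flows.
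\end{proof}

Over the domain $U$ of an action chart $I$, write covectors as $\theta_1\,\dd I_1+\theta_2\,\dd I_2$. Then $F^{-1}(U)=U\times\T^2$, where $\T=\R/2\pi\Z$, and $\omega=\dd I_1\wedge\dd\theta_1+\dd I_2\wedge\dd\theta_2$.

\subsection{Boundary reduction}

\begin{lemma}\label{cut:lem}
Let $F\colon N\to\R^2$ be a smooth proper map on a symplectic $4$-manifold, and let $B\subset\R^2$ be closed. Assume that $(N,F)$ coincides with a quotient $T^*\R^2/\Lambda$ over a neighborhood of $\partial B$, and that $\partial B$ is covered by action charts $(U,I)$ in this neighborhood with
\begin{equation}\label{quadrant:eq}
B\cap U=\{I_1\ge0,\ I_2\ge0\}.
\end{equation}
Let $M$ be the quotient of $F^{-1}(B)$ obtained by forgetting the angle $\theta_k$ wherever $I_k=0$. Then $M$ is a symplectic manifold containing $F^{-1}(\Int B)$ as a dense open symplectic submanifold. The map $F$ descends to a smooth proper map on $M$, whose singularities over $\partial B$ are transversally elliptic or elliptic-elliptic.
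\end{lemma}

\begin{proof}
Put $w_k=\sqrt{2I_k}\,e^{\ii\theta_k}$. The map $w=(w_1,w_2)$ is a continuous proper surjection from $(B\cap U)\times\T^2$ onto an open subset of $\C^2$, and it forgets exactly the stated angles. It therefore induces a homeomorphism on the quotient. Over $\Int B$ it is a diffeomorphism, and $\omega=\sum_k\dd\re w_k\wedge\dd\im w_k$.

Compare two such charts $I,I'$ near $b\in\partial B$. They differ by an affine map with linear part in $\mathrm{GL}(2,\Z)$, and both satisfy \eqref{quadrant:eq}. If $I(b)=0$, they agree up to the order of their components. Otherwise we may reorder so that $I_1(b)=I_1'(b)=0$. Then $I_1'=I_1$ and $I_2'=\pm I_2+nI_1+\mathrm{const}$ with $n\in\Z$, and hence
\[
\theta_2'=\pm\theta_2,\qquad w_1'=e^{-\ii n\theta_2'}\,w_1,\qquad I_2'=\pm I_2+\tfrac n2|w_1|^2+\mathrm{const}.
\]
This is smooth, since $I_2$ and $I_2'$ are positive near $b$. So the identifications do not depend on the chart, and the maps $w$, together with $F^{-1}(\Int B)$, define a smooth structure on $M$. The transition maps are symplectic on a dense set, hence everywhere.

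Two points of $M$ are either separated by $F$ or lie in one of these open pieces, so $M$ is Hausdorff. Countably many pieces cover $M$. Properness of $F$ passes to the quotient. Finally, $I\circ F=(|w_1|^2/2,\,|w_2|^2/2)$, which shows that $F$ is smooth and has the stated singularities.
\end{proof}

\section{Main Theorem: statement}\label{statement:sec}

\subsection{Delzant semitoric polygons}\label{delzant:sec}

A \emph{rational convex polygon} is a closed convex subset of $\R^2$ with non-empty interior and locally finitely many edges, all with rational directions. It may be unbounded and may have infinitely many vertices. At a vertex, let $(e,e')$ be the primitive integral vectors along the outgoing edges, ordered so that $\det(e,e')>0$.

\begin{definition}\label{delzant:def}
Let $\Delta$ be a rational convex polygon, and let $\ell_j=\{x=\lambda_j\}$, with $\lambda_1<\dots<\lambda_{m_f}$, be lines meeting its interior. The orbit of $(\Delta,(\ell_j),(+1,\dots,+1))$ is a \emph{Delzant semitoric polygon of complexity $m_f$} if:
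\begin{itemize}
\item[(a)] every vertical line meets $\Delta$ in a compact, possibly empty, set;
\item[(b)] the top point of each $\Delta\cap\ell_j$ is a vertex, with $\det(e,Te')=1$ (a \emph{hidden Delzant corner}) or $\det(e,Te')=0$ (a \emph{fake corner});
\item[(c)] every other vertex has $\det(e,e')=1$ (a \emph{Delzant corner}).
\end{itemize}
\end{definition}

In \cite{pv11} the vertices in (c) are also required to avoid the lines $\ell_j$. We will not need this.

\subsection{Main Theorem}

\begin{definition}\label{list:def}
A \emph{semitoric list of ingredients} is given by:
\begin{itemize}
\item[(i)] an integer $m_f\ge0$;
\item[(ii)] series $(S_j)^\infty\in\R[[X,Y]]$, for $1\le j\le m_f$, with zero constant term and with coefficient of $Y$ in $[0,2\pi)$;
\item[(iii)] a Delzant semitoric polygon of complexity $m_f$, represented by $(\Delta,(\ell_j),(+1,\dots,+1))$;
\item[(iv)] real numbers $h_j$ with $0<h_j<\mathrm{length}(\Delta\cap\ell_j)$;
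\item[(v)] the orbit of this weighted polygon labelled by integers $k_1,\dots,k_{m_f}$.
\end{itemize}
\end{definition}

\begin{theorem}[Pelayo--\VN\ {\cite[Th.~4.6]{pv11}}]\label{main:thm}
Every semitoric list of ingredients is the list of invariants of a simple semitoric system $(M,\omega,(J,H))$ of dimension four. The manifold $M$ is compact exactly when $\Delta$ is compact.
\end{theorem}

The classification in \cite{pv11} combines this with the uniqueness theorem \cite[Th.~6.2]{pv09}, by which two simple semitoric systems are isomorphic if and only if their invariants agree. We neither use nor reprove the uniqueness theorem.

\section{Proof of Main Theorem}\label{proof:sec}

Fix a list as in Definition \ref{list:def}. Let $c_j=(\lambda_j,\eta_j)$ be the point of $\Delta\cap\ell_j$ at height $h_j$ above the bottom point. By (iv) and convexity, $c_j$ is interior to $\Delta$. Write $r_+=\max(r,0)$, and set
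\[
t_j(x,y)=\big(x,\ y+(x-\lambda_j)_+\big).
\]
This map is the identity to the left of $\ell_j$ and has linear part $T$ to the right.

We first construct the action function. From it we obtain a proper fibration over the whole plane, which we cut down to the polygon. At the end we read off the invariants.

\paragraph{Preliminary stage. \emph{The action function.}---}
Set $b_j=(\lambda_j,0)$ and $L_j=\{\lambda_j\}\times[0,\infty)$. Whenever an index $j$ is fixed, we use the coordinate
\[
z=y+\ii(x-\lambda_j).
\]
By Borel's lemma, choose $S_j\in C^\infty(\R^2)$ with Taylor series $(S_j)^\infty$ at $z=0$. Define $P_j$ on the whole plane by \eqref{P:eq}, that is,
\[
2\pi P_j=S_j(z)+y-y\ln|z|+(x-\lambda_j)\arg z,\qquad 0\le\arg z<2\pi,
\]
and put
\[
A_j=\eta_j+k_j(x-\lambda_j)+P_j.
\]
The function $A_j$ is continuous, is smooth off $L_j$, and has the value $\eta_j$ at $b_j$. Near a point of $L_j\setminus\{b_j\}$, $\arg z$ is a smooth function plus $2\pi$ times the indicator function of $\{x<\lambda_j\}$. Hence $A_j+(x-\lambda_j)_+$ is smooth there. Finally,
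\[
\rho_j:=\frac{\partial A_j}{\partial y}=\frac1{2\pi}\Big(\frac{\partial S_j}{\partial z_1}-\ln|z|\Big)
\]
is smooth on $\R^2\setminus\{b_j\}$ and tends to $+\infty$ at $b_j$.

\begin{claim}\label{action:claim}
There are disjoint open discs $D_j$ centered at the $b_j$, and a continuous function $A\colon\R^2\to\R$, such that:
\begin{itemize}
\item[(1)] $A=A_j$ on $D_j$;
\item[(2)] $A$ is smooth off the cuts $L_j$, and $A+(x-\lambda_j)_+$ is smooth near each point of $L_j\setminus\{b_j\}$;
\item[(3)] $\partial A/\partial y>0$ away from the $b_j$, and $f=(x,A)$ is a homeomorphism of $\R^2$.
\end{itemize}
\end{claim}

\begin{proof}
Take $\delta>0$ so small that the intervals $[\lambda_j-2\delta,\lambda_j+2\delta]$ are disjoint and $\rho_j>0$ for $0<|z|<2\delta$. Let $D_j=\{|z|<\delta\}$. Using a partition of unity, choose a smooth function $\rho>0$ on $\R^2\setminus\{b_1,\dots,b_{m_f}\}$ that equals $\rho_j$ on $D_j\setminus\{b_j\}$ and equals $1$ outside a compact set. Choose also a continuous function $a(x)$, smooth away from the $\lambda_j$, that equals $A_j(x,0)$ for $|x-\lambda_j|<\delta$. Define
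\begin{equation}\label{A:eq}
A(x,y)=a(x)+\int_0^y\rho(x,t)\,\dd t.
\end{equation}
The integral converges, since the singularities of $\rho$ are logarithmic. Off the lines $\ell_j$ the function $A$ is smooth. On the strip $|x-\lambda_j|<\delta$,
\[
A-A_j=\int_0^y(\rho-\rho_j)(x,t)\,\dd t.
\]
The integrand is smooth and vanishes on $D_j$, so the same is true of $A-A_j$. This gives continuity, (1) and (2). Since $\partial A/\partial y=\rho$, the map $f$ sends each vertical line increasingly onto itself. So $f$ is a continuous bijection of the plane, and hence a homeomorphism.
\end{proof}

Note that $f(b_j)=c_j$.

\paragraph{First stage. \emph{The period bundle.}---}
By Claim \ref{action:claim}, $f$ is a local diffeomorphism off the cuts, and $t_j\circ f$ is one near each point of $L_j\setminus\{b_j\}$. Define $\Lambda$ away from the $b_j$ by declaring these maps to be action charts. The definitions agree on overlaps, where the differentials of the second components differ by $0$ or $\dd x$. Thus
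\[
\Lambda_b=2\pi\Z\,\dd x+2\pi\Z\,\dd A\quad\text{off the cuts}.
\]
At the remaining points set $\Lambda_{b_j}=2\pi\Z\,\dd x$.

By (1), on $D_j\setminus\{b_j\}$ the lattice has the basis
\begin{equation}\label{basis:eq}
2\pi\,\dd x,\qquad \tau=\dd S_j-\re(\log z\;\dd z),
\end{equation}
for any local branch of the logarithm. The $\dd y$-component of $\tau$ is $\tau_1=2\pi\rho_j$, which is positive and tends to $+\infty$ at $b_j$. So for any $C>0$, over a small enough neighborhood of $b_j$, the part of $\Lambda$ with $|p_y|<C$ consists only of the graphs of the forms $2\pi n\,\dd x$, $n\in\Z$. Away from the $b_j$, $\Lambda$ is locally spanned by two independent closed $1$-forms. Hence $\Lambda$ is a period bundle.

Lemma \ref{quotient:lem} now gives a symplectic manifold $Q=T^*\R^2/\Lambda$ with a submersion $F\colon Q\to\R^2$. This is a torus bundle away from the $b_j$, and its fiber over $b_j$ is a cylinder. For a class $q\in Q$, let $\|q\|$ be the least value of $|p_y|$ among its representatives. This function is locally bounded, because the quotient map is open.

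\paragraph{Second stage. \emph{Adding the focus-focus points.}---}
We close up each cylinder with one point. Fix $j$, and write $S=S_j$ and $\sigma_1=\partial S/\partial z_1$. Let $E=\{(u,v)\in\C^2\mid |uv|<\delta\}$, with the form $\re(\dd v\wedge\dd u)$. Define $\psi\colon E\setminus\{0\}\to Q$ by sending $(u,v)$ to the following class in the fiber over $z=uv$:
\begin{equation}\label{psi:eq}
\psi(u,v)=
\begin{cases}
\big[\tfrac12\,\dd S-\re(\log v\;\dd z)\big]&\text{if }v\ne0,\\[3pt]
\big[\re(\log u\;\dd z)-\tfrac12\,\dd S\big]&\text{if }u\ne0.
\end{cases}
\end{equation}
A change of branch adds a multiple of $2\pi\,\dd x$, and the two formulas differ by $\tau$. So $\psi$ is well defined and smooth.

It is also symplectic. The first formula pulls the tautological form back to $\frac12\,\dd\big(S(uv)\big)-\re\big(\log v\;\dd(uv)\big)$, whence
\[
\psi^*\omega=\re\Big(\frac{\dd v}{v}\wedge\dd(uv)\Big)=\re(\dd v\wedge\dd u)
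\]
where $v\neq0$, and by continuity on all of $E\setminus\{0\}$.

Consider the continuous functions $E\to(-\infty,+\infty]$ given by
\[
s_u=\tfrac12\sigma_1(uv)-\ln|u|,\qquad s_v=\tfrac12\sigma_1(uv)-\ln|v|,\qquad s=\min(s_u,s_v).
\]
The set $W=\{s>0\}$ is an open neighborhood of $0$.

\begin{claim}\label{psi:claim}
The map $\psi$ sends $\{s\ge0\}\setminus\{0\}$ onto $F^{-1}(D_j)$. On $W\setminus\{0\}$ it is injective and satisfies $\|\psi\|=s$.
\end{claim}

\begin{proof}
Suppose $z\ne0$. The set $\{uv=z\}$ is parametrized by $v\in\C^*$, and the first formula in \eqref{psi:eq} maps it bijectively onto the cylinder $T_z^*\R^2/2\pi\Z\,\dd x$, with $p_y=s_v$. Since $s_u+s_v=\tau_1$, the condition $s\ge0$ reads $0\le p_y\le\tau_1$. This band is a fundamental domain for translation by $\tau$, and $s>0$ describes its interior. On it, $\|\psi\|=\min(p_y,\tau_1-p_y)=s$.

Over $z=0$ the fiber of $Q$ is the cylinder itself. The two formulas map the punctured discs $\{u=0,\ s\geq0\}\setminus\{0\}$ and $\{v=0,\ s\geq0\}\setminus\{0\}$ bijectively onto the halves $p_y\ge0$ and $p_y\le0$, with $p_y=s$ and $p_y=-s$ respectively.
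\end{proof}

Thus $\psi$ is an open symplectic embedding of $W\setminus\{0\}$ into $Q$. Attach $W$ to $Q$ along it, for each $j$, and call the result $N$. As a set, $N$ is $Q$ together with the origins $m_1,\dots,m_{m_f}$ of the sets $W$. It carries a symplectic atlas, and $F$ extends smoothly to $N$, with
\begin{equation}\label{uv:eq}
z\circ F=uv\quad\text{on }W.
\end{equation}
So the critical points of $F$ are the $m_j$, and they are of focus-focus type.

The space $N$ is Hausdorff. Indeed, $Q$ is open and Hausdorff, and $F$ separates the $m_j$ from one another. A point of $Q$ has a neighborhood on which $\|\cdot\|<C$ for some $C$. By Claim \ref{psi:claim}, this is disjoint from the neighborhood $\{s>C\}$ of $m_j$.

The map $F\colon N\to\R^2$ is proper. Away from the $b_j$ it is a torus bundle. For compact $K\subset D_j$, Claim \ref{psi:claim} shows that $F^{-1}(K)$ is the image of the compact set $\{uv\in K,\ s\ge0\}$ under $\psi$, extended continuously by $\psi(0)=m_j$.

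\paragraph{Third stage. \emph{Cutting out the polygon.}---}
Let $B=f^{-1}(\Delta)$. This set is closed and has the $b_j$ in its interior. We check condition \eqref{quadrant:eq} at a point $b\in\partial B$.

If $b$ is not on a cut, then $f$ is an action chart near $b$. By Definition \ref{delzant:def}(c), $\Delta$ coincides near $f(b)$ with a rational half-plane, or with a cone spanned by a basis of $\Z^2$.

If $b\in L_j$, then $t_j\circ f$ is an action chart near $b$, and $f(b)$ is the top point of $\Delta\cap\ell_j$. There $e$ points to the left and $e'$ to the right. So $t_j(\Delta)$ is locally the region below the two half-lines directed by $e$ and $Te'$. By Definition \ref{delzant:def}(b), this is a rational half-plane at a fake corner, and a cone spanned by a basis of $\Z^2$ at a hidden Delzant corner.

In both cases, compose the chart with an element of $\mathrm{GL}(2,\Z)\ltimes\R^2$ that takes this germ to the germ of the positive quadrant, at $(0,1)$ for a half-plane and at $(0,0)$ for a cone. After shrinking the domain we obtain \eqref{quadrant:eq}. Lemma \ref{cut:lem} therefore yields a symplectic manifold $(M,\omega)$ and a smooth proper map $F=(J,H)\colon M\to\R^2$ with image $B$.

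\paragraph{Fourth and final stage. \emph{Reading off the invariants.}---}
The part of $Q$ over $\Int B$ is open and dense in $M$. It is connected, being a quotient of $T^*(\Int B)$, so $M$ is connected. On this part $J$ and $H$ are independent and commute, and the flow of $J$ is $p\mapsto p+t\,\dd x$, which has least period $2\pi$.

The map $f\circ F\colon M\to\Delta$ is proper and surjective, so $M$ is compact exactly when $\Delta$ is. The function $x$ is proper on $\Delta$: otherwise the closed convex set $\Delta$ would contain a vertical half-line, contrary to Definition \ref{delzant:def}(a). Hence $J=x\circ f\circ F$ is proper. Its flow is then complete, and by density it is $2\pi$-periodic on all of $M$. Likewise $\{J,H\}=0$ everywhere. The singularities are the elliptic ones over $\partial B$ and the focus-focus points $m_j$, which lie on the distinct levels $J=\lambda_j$. So $(M,\omega,(J,H))$ is a simple semitoric system, and its period lattice at regular values is $\Lambda$. Its invariants are as follows.

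\begin{itemize}
\item[(i)] There are $m_f$ focus-focus points.
\item[(ii)] By \eqref{uv:eq}, the coordinates $(u,v)$ and $z=y+\ii(x-\lambda_j)$ satisfy \eqref{eliasson:eq}. Comparing \eqref{basis:eq} with \eqref{tau:eq} shows that the Taylor series at $m_j$ is $(S_j)^\infty$.
\item[(iii)] The map $f=(x,A)$ is a homeomorphism of $B$ onto $\Delta$, increasing in $y$, and an action chart off the upward cuts. So $(\Delta,(\ell_j),(+1,\dots,+1))$ represents the polygon invariant.
\item[(iv)] Since $f(b_j)=c_j$, the height \eqref{height:eq} is $h_j$.
\item[(v)] On $D_j$ we have $A=\eta_j+k_j(x-\lambda_j)+P_j$. By \eqref{twist:eq}, the twisting index of $m_j$ for this representative is $k_j$.
\end{itemize}
These are the given ingredients, and Theorem \ref{main:thm} is proved. \qed

\end{document}
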